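# A short self-contained proof of the Aleksandrov–Krylov estimate for Itô processes with drift in $L_d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Krylov's $L_d$ occupation estimate for possibly degenerate Itô processes whose drift is controlled by an arbitrary function in $L_d$. The proof consists of a minimization, a comparison of the volumes of two parallelepipeds, and one application of Itô's formula. It quotes no result on partial differential equations, optimal transport, or second derivatives of convex functions. The same two lemmas also give Krylov's Gaussian bound on increments and his parabolic estimate.

## 1. Introduction

Let $(w_t,\mathcal F_t)$ be a $d_1$-dimensional Wiener process. Let $\sigma_t$ and $b_t$ be progressively measurable, with values in the $d\times d_1$ matrices and in $\mathbb R^d$, and suppose that $\int_0^T(|\sigma_t|^2+|b_t|)\,dt<\infty$ for all $T$. Put
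$$
x_t=\int_0^t\sigma_s\,dw_s+\int_0^tb_s\,ds,\qquad a_t=\tfrac12\sigma_t\sigma_t^*,\qquad \alpha_t=(\det a_t)^{1/d}.
$$
Throughout we assume that, for some Borel function $\mathfrak b\ge0$,
$$
|b_t|\le \mathfrak b(x_t)\,\alpha_t,\qquad \|\mathfrak b\|:=\|\mathfrak b\|_{L_d(\mathbb R^d)}<\infty. \tag{1}
$$
Let $B_R=\{|x|<R\}$, and let $\tau_R(x)\le\infty$ be the first exit time of $x+x_t$ from $B_R$. The main theorem of Krylov's paper [9], Theorem 1.1 there, is the following.

**Theorem 1.** *There is $N=N(d,\|\mathfrak b\|)$ such that for all $R>0$, $x\in B_R$ and Borel $f\ge0$,*
$$
E\int_0^{\tau_R(x)}f(x+x_t)\,\alpha_t\,dt\le NR\,\|f\|_{L_d(B_R)}.
$$

### Previous proofs

For bounded $\mathfrak b$, Krylov [5] proved the estimate using convex polyhedra. Theorem 1 is a special case of [8, Theorem 5.2], which rests on the theory of fully nonlinear equations.

The simplest proof known to us is the one in [9]. It has three ingredients:

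1. Aleksandrov's existence theorem and a priori bound for generalized solutions of Monge–Ampère equations [1], which are quoted.
2. The identification of the density of the Monge–Ampère measure with the determinant of the absolutely continuous part of the Hessian [7], also quoted.
3. A combination of two such solutions, followed by two bootstrap lemmas and an induction over stopping times [9, Lemmas 2.4 and 2.5]. The bootstrap is needed because mollification leaves an error that is small in $L_d$, and bounding that error along the process requires the estimate being proved.

The recent monograph [10] quotes the basic estimates from earlier work. The heat-flow method found in 2026 [4, 11] gives Aleksandrov-type estimates without convex geometry. However, it needs uniform ellipticity and its exponent depends on the ellipticity ratio, so it does not give Theorem 1.

### What is new

Section 2 proves Theorem 1 in full, without any of these three ingredients.

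1. We need a single convex function, and only an inequality for its subdifferential. We obtain it by minimization (Lemma 1). Its gradient bound is built in, so no a priori estimate is needed.
2. Comparing two parallelepipeds turns that inequality directly into a bound on second differences (Lemma 2). Only smooth functions are ever differentiated twice.
3. We build the function from one lower semicontinuous majorant of $\max(f,\mathfrak b)$. The mollification error then disappears monotonically at *every* point, so no bootstrap is needed.

The constant has the same form as in [9], namely $N\le\exp(C_d(1+\|\mathfrak b\|^d))$.

Sections 3 and 4 are not needed for Theorem 1. They derive two other principal results of [9] from the same lemmas. The Gaussian bound [9, Corollary 1.2] follows without the iteration over annuli, based on Safonov's idea [12], that is used there. The parabolic estimate [9, Theorem 4.1] follows without the parabolic barrier theorem quoted there from [6].

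Several ideas are borrowed. Applying Itô's formula to a mollified convex function is Krylov's method, and the weight $(1+|p|)^{-d}$ goes back to Aleksandrov and Bakelman. Lemma 1 is a one-sided form of Brenier's theorem [2], which we prove by a first variation in the spirit of Gangbo [3]. Serre [13] used Brenier potentials for determinant estimates in a different setting. The semicontinuous majorant is that of Vitali and Carathéodory.

Besides basic measure theory and convexity, Section 2 uses only the Arzelà–Ascoli theorem, Lebesgue's differentiation theorem, the almost everywhere differentiability of convex functions, and Itô's formula.

## 2. Proof of Theorem 1

For a convex function $z$ on $\mathbb R^d$, let $\partial z(x)$ be the set of its subgradients at $x$, and let $\partial z(F)=\bigcup_{x\in F}\partial z(x)$. This set is compact when $F$ is compact.

Fix an even $\zeta\in C_0^\infty(B_1)$ with $\zeta\ge0$ and $\int\zeta=1$. Write $\zeta_\varepsilon=\varepsilon^{-d}\zeta(\cdot/\varepsilon)$ and $u^{(\varepsilon)}=u*\zeta_\varepsilon$. Define
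$$
\nu(dp)=\frac{dp}{(4d)^d\,(1+|p|)^d}.
$$
Since $\nu(\mathbb R^d)=\infty$, no smallness of $\|\mathfrak b\|$ will be required.

### A convex function with large subdifferential

**Lemma 1.** *Let $\mu$ be a finite Borel measure carried by a closed ball $Q$. Let $S$ be a compact convex set with $\nu(S)>0$ and $\nu(S)\ge\mu(Q)$. Then there is a convex function $z$ on $\mathbb R^d$, with all subgradients in $S$, such that*
$$
\mu(F)\le\nu(\partial z(F))\qquad\text{for every compact }F. \tag{2}
$$

*Proof.* Let $\kappa=\mu(Q)/\nu(S)\le1$. For bounded Borel $u$ on $Q$ put
$$
u^*(p)=\sup_{x\in Q}\,(p\cdot x-u(x)),\qquad J(u)=\int_Q u\,d\mu+\kappa\int_Su^*\,d\nu. \tag{3}
$$
The functional $J$ is continuous under uniform convergence, and it is unchanged when a constant is added to $u$. Define
$$
\hat u(x)=\max_{p\in S}\,(p\cdot x-u^*(p)),\qquad x\in\mathbb R^d.
$$
This function is convex. Its subgradients lie in $S$, because $\hat u(x+v)-\hat u(x)\le\max_{p\in S}p\cdot v$ for all $v$. The definitions give $\hat u\le u$ on $Q$ and $\hat u^*=u^*$ on $S$, so $J(\hat u)\le J(u)$.

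Hence $J$ has a minimizing sequence of uniformly Lipschitz functions that vanish at the centre of $Q$. By Arzelà–Ascoli it has a minimizer $u$. Then $z=\hat u$ is also a minimizer.

To prove (2), we may assume $\emptyset\ne F\subset Q$. Put $\ell(p)=\max_{x\in F}(p\cdot x-z(x))$, so that $\ell\le z^*$. For $\eta>0$,
$$
(z-\eta 1_F)^*=\max(z^*,\ell+\eta)\le z^*+\eta\,1_{\{\ell>z^*-\eta\}}.
$$
So $J(z-\eta1_F)\ge J(z)$ gives $\mu(F)\le\nu(S\cap\{\ell>z^*-\eta\})$. Letting $\eta\downarrow0$,
$$
\mu(F)\le\nu(S\cap\{\ell=z^*\}).
$$
If $p$ belongs to the last set and $x\in F$ attains $\ell(p)$, then for all $y\in\mathbb R^d$
$$
z(y)\ge p\cdot y-z^*(p)=z(x)+p\cdot(y-x).
$$
Thus $p\in\partial z(F)$. ∎

### From the subdifferential to a differential inequality

**Lemma 2.** *Let $0\le g\in L_d(\mathbb R^d)$. Let $z$ be a convex Lipschitz function satisfying (2) with $\mu=g^d\,dx$. Then for every symmetric matrix $a\ge0$ and every $\varepsilon>0$, everywhere in $\mathbb R^d$,*
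$$
\operatorname{tr}(aD^2z^{(\varepsilon)})\ge(\det a)^{1/d}\,\big(g\,(1+|Dz|)\big)^{(\varepsilon)}.
$$

*Proof.* The left side is nonnegative, so we may assume $\Delta:=\sqrt{\det a}>0$. Let $v_1,\dots,v_d$ be the columns of $\sqrt a$. For $h>0$ put
$$
\delta_h(x)=\sum_{i=1}^d\big[z(x+hv_i)+z(x-hv_i)-2z(x)\big]\ge0.
$$
Since $z^{(\varepsilon)}$ is smooth, $h^{-2}\delta_h^{(\varepsilon)}\to\operatorname{tr}(aD^2z^{(\varepsilon)})$ pointwise as $h\downarrow0$. By Fatou's lemma it suffices to show that
$$
\liminf_{h\downarrow0}h^{-2}\delta_h(x)\ge\Delta^{2/d}g(x)(1+|Dz(x)|)\qquad\text{for a.e. }x. \tag{4}
$$

Fix a Lebesgue point $x$ of $g^d$ at which $z$ is differentiable, and put $p=Dz(x)$. Then $\delta_h=\delta_h(x)=o(h)$. The convex function
$$
r(y)=z(x+y)-z(x)-p\cdot y
$$
is nonnegative, and its values at the $2d$ points $\pm hv_i$ add up to $\delta_h$. So $0\le r\le\delta_h$ on the convex hull of these points.

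Consider the parallelepipeds
$$
F_h=\Big\{\sum_is_iv_i:\ \max_i|s_i|\le\frac h{2d}\Big\},\qquad
G_h=\Big\{q:\ \max_i|(q-p)\cdot v_i|\le\frac{2\delta_h}h\Big\}.
$$
Their volumes are $(h/d)^d\Delta$ and $(4\delta_h/h)^d/\Delta$.

If $y\in F_h$, the points $y\pm\frac h2v_i$ lie in the convex hull above. Hence every $q\in\partial z(x+y)$ satisfies
$$
\pm\tfrac h2\,(q-p)\cdot v_i\le r\big(y\pm\tfrac h2v_i\big)-r(y)\le\delta_h.
$$
So $\partial z(x+F_h)\subset G_h$, and (2) gives $\mu(x+F_h)\le\nu(G_h)$. Since $G_h$ shrinks to $p$ as $h\downarrow0$, this reads
$$
\big(g(x)^d+o(1)\big)\Big(\frac hd\Big)^d\Delta\le\frac{1+o(1)}{(4d)^d(1+|p|)^d}\Big(\frac{4\delta_h}h\Big)^d\frac1\Delta.
$$
Rearranging gives (4). ∎

### Itô's formula

Put
$$
\gamma_m=\inf\Big\{t\ge0:\ t+|x_t|+\int_0^t(|\sigma_s|^2+|b_s|)\,ds\ge m\Big\},
$$
so that $\gamma_m\uparrow\infty$. Fix $m$, a stopping time $\tau\le\gamma_m$, and a Borel $f\ge0$ with $\|f\|_{L_d(\mathbb R^d)}\le1$. Choose $K=K(d,\|\mathfrak b\|)$ so that $S=\bar B_K$ satisfies
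$$
\nu(S)\ge2+\|\mathfrak b\|^d. \tag{5}
$$

There is a lower semicontinuous $g:\mathbb R^d\to[0,\infty]$, vanishing outside $B_{m+1}$, such that
$$
g\ge \max(f,\mathfrak b)\ \text{ at every point of }B_{m+1},\qquad\int g^d\,dx\le2+\|\mathfrak b\|^d.
$$
Indeed, write $\max(f,\mathfrak b)^d=\sum_{j\ge1}c_j1_{E_j}$ with $c_j>0$ and Borel sets $E_j$. Choose open sets $U_j\supset E_j$ with $c_j|U_j\setminus E_j|\le2^{-j}$, and put $g^d=\sum_jc_j1_{U_j\cap B_{m+1}}$.

Let $g_\varepsilon(x)=\inf_{|y-x|<\varepsilon}g(y)$. This function is finite and upper semicontinuous, hence Borel. Since $g$ is lower semicontinuous, $g_\varepsilon\uparrow g$ everywhere as $\varepsilon\downarrow0$.

Take $z$ from Lemma 1 with $\mu=g^d\,dx$. Then $Dz^{(\varepsilon)}=(Dz)^{(\varepsilon)}$ takes values in $S$, so $|Dz^{(\varepsilon)}|\le K$. Also
$$
\big(g(1+|Dz|)\big)^{(\varepsilon)}\ge g_\varepsilon\,(1+|Dz^{(\varepsilon)}|).
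$$
By Lemma 2, the drift of the process $z^{(\varepsilon)}(x_t)$ therefore satisfies
$$
\operatorname{tr}\big(a_tD^2z^{(\varepsilon)}(x_t)\big)+b_t\cdot Dz^{(\varepsilon)}(x_t)\ \ge\ H_t^\varepsilon:=\alpha_tg_\varepsilon(x_t)-K\big(|b_t|-\alpha_tg_\varepsilon(x_t)\big)_+. \tag{6}
$$
For $t\le\tau$, (1) gives $|b_t|\le\alpha_tg(x_t)$, with the convention $0\cdot\infty=0$. Hence
$$
-K|b_t|\le H^\varepsilon_t\uparrow\alpha_tg(x_t)\qquad\text{as }\varepsilon\downarrow0. \tag{7}
$$

Apply Itô's formula on $[0,\tau]$. The stochastic integral has quadratic variation at most $K^2m$, so it has mean zero. Thus
$$
E\int_0^\tau H_t^\varepsilon\,dt\le Ez^{(\varepsilon)}(x_\tau)-z^{(\varepsilon)}(0)\le KE|x_\tau|.
$$
Since $\int_0^\tau|b_t|\,dt\le m$, (7) and monotone convergence give
$$
E\int_0^\tau\max(f,\mathfrak b)(x_t)\,\alpha_t\,dt\le KE|x_\tau|. \tag{8}
$$

Now let $f$, $R$ and $x$ be as in Theorem 1, with $\|f\|_{L_d(B_R)}<c<\infty$. Apply (8) to the function $c^{-1}(f1_{B_R})(x+\cdot)$ and to $\tau=\tau_R(x)\wedge\gamma_m$, for which $|x_\tau|\le2R$. Letting $m\to\infty$ and $c\downarrow\|f\|_{L_d(B_R)}$ proves Theorem 1 with $N=2K$. ∎

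Since $\nu(B_K)\ge c_d\log K$ for $K\ge1$, one may take $K=\exp\big((2+\|\mathfrak b\|^d)/c_d\big)$.

## 3. The Gaussian bound

In deriving (6) and (7) we used only that $S$ is a compact convex subset of $\bar B_K$ satisfying (5). If we place $S$ inside a cone, then $z$ decreases in prescribed directions. This bounds the displacement of $x_t$ by a martingale.

**Theorem 2.** *There is $K=K(d,\|\mathfrak b\|)$ such that for all $s,\theta\ge0$ and all stopping times $\tau$,*
$$
E\Big[1_{\{s\le\tau<\infty\}}\exp\Big(\theta|x_\tau-x_s|-K^2\theta^2\int_s^\tau\operatorname{tr}a_t\,dt\Big)\Big]\le2d.
$$

*Proof.* By Fatou's lemma we may assume $\tau\le\gamma_m$. Let $e$ run over the $2d$ signed coordinate vectors. The cones $\Gamma_e=\{y:y\cdot e\ge|y|/\sqrt d\}$ cover $\mathbb R^d$.

The closed convex set
$$
C_e=\{p:\ p\cdot y\le-|y|\ \text{ for all }y\in\Gamma_e\}
$$
contains every point $-(\sqrt d+r)e+q$ with $r>0$ and $|q|<r/\sqrt d$. These points form a translate of a nonempty open cone, so $\nu(C_e)=\infty$. Choose $K$ so that $S=C_e\cap\bar B_K$ satisfies (5) for each $e$.

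Fix $e$, and construct $z$ as in Section 2 with this $S$ and with $f=0$. Put
$$
M=\int_{s\wedge\tau}^\tau Dz^{(\varepsilon)}(x_t)\cdot\sigma_t\,dw_t,\qquad \phi=\int_{s\wedge\tau}^\tau\operatorname{tr}a_t\,dt.
$$
The stochastic integral has quadratic variation at most $2K^2\phi$. The exponential supermartingale therefore gives $Ee^{-\theta M-K^2\theta^2\phi}\le1$.

Since $Dz^{(\varepsilon)}\in C_e$, on the event $\Omega_e=\{s\le\tau,\ x_\tau-x_s\in\Gamma_e\}$ Itô's formula and (6) give
$$
-|x_\tau-x_s|\ge z^{(\varepsilon)}(x_\tau)-z^{(\varepsilon)}(x_s)\ge M+\int_s^\tau H^\varepsilon_t\,dt.
$$
Consequently
$$
E\Big[1_{\Omega_e}\exp\Big(\theta|x_\tau-x_s|+\theta\int_s^\tau H_t^\varepsilon\,dt-K^2\theta^2\phi\Big)\Big]\le1.
$$
By (7), the integral of $H^\varepsilon$ increases to a nonnegative limit as $\varepsilon\downarrow0$. Pass to the limit and sum over $e$. ∎

**Corollary** ([9, Corollary 1.2]). *Suppose that $\operatorname{tr}a_t\le\Lambda$. There is $\beta=\beta(d,\|\mathfrak b\|)>0$ such that for $0\le s<t$ and $R>0$,*
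$$
P\Big(\max_{r\in[s,t]}|x_r-x_s|\ge R\sqrt{t-s}\Big)\le2e^{-\beta R^2/\Lambda}.
$$

*Proof.* Apply Theorem 2 with
$$
\tau=\inf\{r\ge s:|x_r-x_s|\ge R\sqrt{t-s}\},\qquad\theta=\frac{R}{2K^2\Lambda\sqrt{t-s}}.
$$
This gives $P(\tau\le t)\le2d\,e^{-R^2/(4K^2\Lambda)}$. Put $\eta=\log2/\log(2d)\le1$. Since $P(\tau\le t)\le P(\tau\le t)^\eta$, the claim holds with $\beta=\eta/(4K^2)$. ∎

The moment bounds in [9, Corollary 1.2] follow by integrating this tail.

## 4. The parabolic estimate

**Theorem 3** ([9, Theorem 4.1]). *There is $N=N(d,\|\mathfrak b\|)$ such that for all $R>0$, $x\in B_R$ and Borel $f\ge0$,*
$$
E\int_0^{\tau_R(x)}f(t,x+x_t)(\det a_t)^{1/(d+1)}\,dt\le NR^{d/(d+1)}\|f\|_{L_{d+1}([0,\infty)\times B_R)}.
$$

*Proof.* We apply Lemma 1 to the smoothed law of the process at each time, and follow the minimum value of $J$.

Let $\tau=\tau_R(x)\wedge\gamma_m$. By (1) and (8), with $K$ from Section 2,
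$$
V:=E|x_\tau|+E\int_0^\tau|b_t|\,dt\le2(1+K)R.
$$
Choose $k=k(d)$ so that $S=\bar B_k$ has $\nu(S)=1$. It suffices to prove that, for Borel $f\ge0$ in $L_{d+1}(\mathbb R^{d+1})$,
$$
E\int_0^\tau f(t,x_t)\,\alpha_t^{d/(d+1)}\,dt\le(kV)^{d/(d+1)}\|f\|_{L_{d+1}(\mathbb R^{d+1})}. \tag{9}
$$
Indeed, we can then cut off and translate $f$ as in Section 2 and let $m\to\infty$.

Fix $\varepsilon\in(0,1)$. On a product extension of the probability space, let $\xi$ be an independent random vector with density $\zeta_\varepsilon$. Then $Y_t=x_{t\wedge\tau}+\xi$ has density
$$
\rho_t(y)=E\zeta_\varepsilon(y-x_{t\wedge\tau}).
$$
This density is bounded, is continuous in $(t,y)$, and vanishes outside $Q=\bar B_{m+1}$.

For $\mu=\rho_t\,dy$, the functional (3) is
$$
J_t(u)=Eu(Y_t)+\int_Su^*\,d\nu.
$$
Let $z_t$ be the minimizer constructed in Lemma 1, and put $W(t)=J_t(z_t)$. For $s<t$, minimality, Itô's formula, and Lemma 2 with $g=\rho_t^{1/d}$ give
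$$
\begin{aligned}
W(t)-W(s)&\ge J_t(z_t)-J_s(z_t)=E\big[z_t^{(\varepsilon)}(x_{t\wedge\tau})-z_t^{(\varepsilon)}(x_{s\wedge\tau})\big]\\
&\ge E\int_{s\wedge\tau}^{t\wedge\tau}\big(\alpha_r\,\rho_t(Y_r)^{1/d}-k|b_r|\big)\,dr.
\end{aligned}
$$
On the other hand, since $\tau\le m$,
$$
W(m)-W(0)\le J_m(z_0)-J_0(z_0)\le kE|x_\tau|.
$$
Sum the first inequality over a partition of $[0,m]$ and let the mesh tend to zero. Since $\int_0^\tau\alpha_r\,dr\le m$, dominated convergence yields
$$
E\int_0^\tau\alpha_t\,\rho_t(Y_t)^{1/d}\,dt\le kV. \tag{10}
$$

Because $\rho_t$ is the density of $Y_t$, we have $\rho_t(Y_t)>0$ almost surely for each $t$, and
$$
E\int_0^\tau\frac{f(t,Y_t)^{d+1}}{\rho_t(Y_t)}\,dt\le\|f\|_{L_{d+1}(\mathbb R^{d+1})}^{d+1}. \tag{11}
$$
By Hölder's inequality, (10) and (11) give (9) with $f(t,Y_t)$ in place of $f(t,x_t)$. Equivalently, (9) holds with $f$ on its left side replaced by $f^{(\varepsilon)}$, the mollification in the space variable.

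If $f$ is lower semicontinuous, then $\liminf_{\varepsilon\downarrow0}f^{(\varepsilon)}\ge f$ everywhere, and Fatou's lemma gives (9). By the construction in Section 2, a general $f$ has lower semicontinuous majorants whose norms are arbitrarily close to its own. This proves (9) in general. ∎
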